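\documentclass[a4paper,10pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\M}{\mathcal M}
\newcommand{\AS}{\mathcal{AS}}
\newcommand{\OO}{\mathcal O}
\newcommand{\JJ}{\mathcal J}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\ac}{\operatorname{ac}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\codim}{\operatorname{codim}}

\title{Finiteness of the number of arc-analytic types\\ with a given motivic zeta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

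\begin{document}
\maketitle

\begin{abstract}
J.-B. Campesato proved that the real motivic zeta function is a complete arc-analytic invariant for Brieskorn polynomials. We study how far this extends to arbitrary real isolated singularities.

We prove that in three variables, and more generally in corank at most three, only finitely many arc-analytic types of isolated singularities share a given zeta function. More precisely, the zeta function bounds the \L ojasiewicz exponent, and hence the order of determinacy, as the Milnor number does for complex germs. No homogeneity or non-degeneracy is assumed, and the complexified singularity need not be isolated.

The bound on the corank is sharp. We construct infinitely many pairwise non-equivalent isolated singularities in four variables with the same zeta function. This series is also the zeta function of a non-isolated singularity.
\end{abstract}

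\tableofcontents

\section{Introduction}
The blow-analytic equivalence of T.-C. Kuo \cite{Kuo85} was designed to play for real function germs the role that the topological type plays for complex ones. S. Koike and A. Parusi\'nski \cite{KP03} attached to it zeta functions modelled on those of Denef--Loeser \cite{DL98}. Later they classified all germs in two variables by means of trees \cite{KP10}.

G. Fichou \cite{Fic05} defined a semialgebraic version, the blow-Nash equivalence, together with finer zeta functions built on the virtual Poincar\'e polynomial \cite{MP03}. He used them to classify the simple singularities \cite{Fic08}. J.-B. Campesato \cite{Cam17} recast this relation as the arc-analytic equivalence and defined a motivic zeta function $Z_f(T)$ which specializes to the previous ones. He proved that $Z_f(T)$ determines the weights of a convenient non-degenerate weighted homogeneous polynomial \cite{CamW}, and that it is a complete invariant for Brieskorn polynomials \cite{CamB}. The poles of real zeta functions have recently been studied by T. Jaudon \cite{Jau1,Jau2}.

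Beyond two variables, these classifications concern germs given by normal forms. For a general isolated singularity, the complex case suggests what to expect. There the motivic zeta function determines the Milnor number \cite{DL02}. The Milnor number bounds the order of determinacy, so only finitely many topological types are possible. This argument has no direct real counterpart: the Milnor number is not an arc-analytic invariant, and it can be infinite for a real isolated singularity.

In this paper we decide when the real statement holds. \emph{The zeta function determines the arc-analytic type of an isolated singularity of corank $r$ up to finitely many possibilities if and only if $r\le3$.} In particular it does so for all isolated singularities in three variables.

For the finiteness, we take a limit of germs with a common zeta function and unbounded \L ojasiewicz exponents. This is the ultraproduct method that T. de Fernex and M. Musta\c t\u a \cite{dFM09} used for log canonical thresholds. The limit is a formal series with a non-isolated singularity. A functional equation shows that its leading singularity off the origin is a surface of multiplicity $m\ge2$. This equation is a local form of those of Denef--Meuser \cite{DM91} and F. Bittner \cite{Bit05}; see \cite{Fic17} for duality and links in the real setting. The main new step is to prove that the zeta function always changes when such a multiple surface breaks up, however high the order of the perturbation.

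The four variable example is a perturbation of a germ which is singular along a surface. The transversal quadratic form is definite, so it only takes values whose order has a fixed parity. The surface is a Tate degeneration of curves along which this parity alternates, and the two parities together hide the singularity from the zeta function. This imitates the alternating sign of the $p$-adic Gauss sums of an unramified norm form.

We do not obtain an explicit bound on the number of types. The classification of all weighted homogeneous polynomials, asked for in \cite{CamB}, is not settled here either.

\section{Recollection}
\subsection{The arc-analytic equivalence}
\begin{defn}[{\cite[Definition 7.5]{Cam17}}]
Nash germs $f,g:(\R^d,0)\to(\R,0)$ are \emph{arc-analytically equivalent} if $f=g\circ h$, where $h$ is a germ of semialgebraic homeomorphism which sends analytic arcs to analytic arcs and whose Jacobian determinant is bounded away from $0$.
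\end{defn}

The inverse $h^{-1}$ has the same properties, and this is an equivalence relation \cite[Proposition 7.7]{Cam17}.

\begin{thm}[{\cite{PP17}, see \cite[Theorem 7.5]{CamS}}]\label{thm:nomoduli}
The polynomials of bounded degree in $d$ variables which vanish at $0$ fall into finitely many arc-analytic types.
\end{thm}

We say that $f$ has an \emph{isolated singularity} if $0$ is an isolated point of its real critical locus. We then write $\theta(f)$ for the least integer such that $|\nabla f(x)|\ge c|x|^{\theta(f)}$ near $0$, for some $c>0$. In this case $\nabla f$ vanishes along no non-zero formal real arc through $0$. The \emph{corank} of $f$ is that of its Hessian at $0$.

\subsection{The motivic zeta function}
Let $\AS$ be the class of boolean combinations of semialgebraic arc-symmetric sets. It contains the Zariski-constructible sets and is stable under images by injective maps with $\AS$-graph. The virtual Poincar\'e polynomial $\beta:\AS\to\mathbb Z[u]$ is additive, multiplicative and invariant under bijections with $\AS$-graph. On a compact non-singular set it is the mod $2$ Poincar\'e polynomial. If $A\neq\varnothing$, then $\beta(A)$ has degree $\dim A$ and a positive leading coefficient. See \cite[\S2]{CamB}.

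The ring $\M$ of \cite[\S3]{Cam17} is generated by the classes of $\AS$-sets endowed with an $\R^*$-action and a homogeneous function to $\R^*$, the class $\LL$ of the line being inverted. By its defining relations, a factor $\R^s$ with a linear action multiplies a class by $\LL^s$. A factor $\R^s\setminus\{0\}$ therefore multiplies it by $\LL^s-1$.

Let $\mathfrak X_n(f)$ be the set of $n$-jets of arcs $\gamma$ through $0$ with $\ord f(\gamma)=n$. It carries the action $\gamma(t)\mapsto\gamma(\lambda t)$ and the leading coefficient map $\gamma\mapsto\ac f(\gamma)$. One sets
$$Z_f(T)=\sum_{n\ge1}[\mathfrak X_n(f)\to\R^*]\,\LL^{-nd}T^n\in\M[[T]].$$
The modified zeta function $\tilde Z_f(T)$ is obtained by subtracting from the $n$-th coefficient the scalar $[\{\ord f>n\}]\LL^{-nd}$.

\begin{thm}[{\cite[Corollary 6.14, Theorems 6.15 and 7.11]{Cam17}}]\label{thm:zeta}
The series $Z_f(T)$ and $\tilde Z_f(T)$ determine each other and are arc-analytic invariants. If $(f\oplus g)(x,y)=f(x)+g(y)$, then $-\tilde Z_{f\oplus g}$ is the coefficientwise convolution of $\tilde Z_f$ and $\tilde Z_g$. Convolution by a power of $\LL$ is multiplication by this power.
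\end{thm}

\subsection{Formal series over a real closed field}\label{sub:formal}
Let $R$ be a real closed field and $\OO=R[[t]]$. Semialgebraic homology defines $\beta$ for constructible sets over $R$, with the same properties. Let $A\subset(t\OO)^d$ be a cylinder, defined by a set $A_n$ of $n$-jets. We put
$$\mu(A)=\beta(A_n)u^{-nd},\qquad\codim A=-\deg\mu(A).$$
Let $\mm$ be the maximal ideal of $R[[x]]=R[[x_1,\ldots,x_d]]$. For $0\neq F\in\mm$ we put
$$Z^\beta_F(T)=\sum_{n\ge1}\mu(\ord F=n)\,T^n.$$
For a Nash germ $f$ this is Fichou's naive zeta function, a specialization of $Z_f(T)$.

\begin{notation}\label{not:res}
We choose a projective resolution $\pi:Y\to\operatorname{Spec}R[[x]]$ which is an isomorphism off the origin and off the singular locus of the scheme $F=0$. We ask that $\mm\OO_Y$ be invertible, that $\operatorname{div}(F\circ\pi)=\sum N_iE_i$ have simple normal crossings, and that the non-exceptional $E_i$ be pairwise disjoint. Let $\nu_i-1$ and $b_i$ be the orders along $E_i$ of the Jacobian and of $\mm$. Put $E_I=\bigcap_{i\in I}E_i$ and $E_I^\circ=E_I\setminus\bigcup_{i\notin I}E_i$.

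We call $E_i$ \emph{vertical} if $b_i>0$, and \emph{horizontal} otherwise. We call it \emph{real} if it contains an $R$-point of $\pi^{-1}(0)$.
\end{notation}

The Denef--Loeser formula reads
\begin{equation}\label{eq:DL}
\sum_{n,j}\mu(\ord F=n,\ \ord\gamma=j)\,T^nS^j=\sum_I\beta(E_I^\circ(R))\prod_{i\in I}\frac{u-1}{u^{\nu_i}T^{-N_i}S^{-b_i}-1},
\end{equation}
where $I$ runs over the sets which contain a vertical index. See \cite{DL98,Fic05}. Its proof, by change of variables, only involves jets centred on $\pi^{-1}(0)$ and Taylor's formula. It therefore applies to formal series, and to ideals in place of $F$; compare \cite{Nic09}.

For relative canonical divisors and multiplier ideals $\JJ(\cdot)$ over $R[[x]]$ we refer to \cite{dFM09} and \cite[Appendix A]{dFEM11}. Multiplier ideals commute with localization, completion and extension of the base field. On $\mathbb C^d$ we shall use the summation formula of Takagi and Jow--Miller \cite[Corollary 2]{JM08}:
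\begin{equation}\label{eq:sum}
\JJ\big((\mathfrak a_1+\mathfrak a_2)^\lambda\mathfrak b^\eta\big)=\sum_{\lambda_1+\lambda_2=\lambda}\JJ\big(\mathfrak a_1^{\lambda_1}\mathfrak a_2^{\lambda_2}\mathfrak b^\eta\big).
\end{equation}

A point of a scheme is \emph{real} if its residue field can be ordered. The real Nullstellensatz \cite[\S4.1]{BCR} gives the following.

\begin{lemma}\label{lem:null}
If an ideal of $R[[x]]$ lies in no real prime other than $\mm$, then it contains an element of the form $|x|^{2c}+\sum s_i^2$.
\end{lemma}

\section{Statement of the main theorem}
\begin{thm}[Main theorem]\label{thm:main}
Let $d\ge1$ and $0\le r\le d$. For $Z\in\M[[T]]$, let $\mathcal S(Z)$ be the set of Nash germs $f:(\R^d,0)\to(\R,0)$ with an isolated singularity of corank $r$ and with $Z_f(T)=Z$. The following are equivalent:
\begin{enumerate}[nosep,label=(\arabic*)]
\item $r\le3$;
\item for every $Z$, the exponent $\theta$ is bounded on $\mathcal S(Z)$;
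\item for every $Z$, the set $\mathcal S(Z)$ meets only finitely many arc-analytic types.
\end{enumerate}
\end{thm}

It follows from two more precise statements.

\begin{thm}\label{thm:three}
The exponent $\theta$ is bounded on any set of Nash germs $(\R^3,0)\to(\R,0)$ with isolated singularities and with the same series $Z^\beta_f(T)$.
\end{thm}

\begin{thm}\label{thm:four}
In the variables $(x,y,v,w)$, let $p=x^2+y^2-2xw-w^2$ and $q=x^2+y^2+2xw-w^2$. Put
$$f_\infty=p\,(pq-w^5)^2+w^7q\,v^2+c\,v^{10},\qquad f_k=f_\infty+w^{2k}.$$
For all but finitely many $c>0$ there is $k_0$ such that:
\begin{enumerate}[nosep,label=(\roman*)]
\item $f_k$ has an isolated singularity for $k\ge k_0$;
\item $Z_{f_k}(T)=Z_{f_\infty}(T)$ in $\M[[T]]$ for $k\ge k_0$;
\item each arc-analytic type contains only finitely many of the $f_k$.
\end{enumerate}
\end{thm}

\begin{rem}
The germ $f_\infty$ is singular along the real surface $v=pq-w^5=0$. Hence in four variables $Z_f(T)$ does not even tell whether the singularity is isolated.
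\end{rem}

\section{Proof of the main theorem}
\subsection{Reduction to three and four variables}
The next lemma is Tougeron's classical argument, with an arc-analytic coefficient.

\begin{lemma}\label{lem:det}
Let $f$ be a Nash germ with an isolated singularity and let $\theta=\theta(f)$. Any Nash germ $g$ with $g-f\in\mm^{6\theta+2}$ is arc-analytically equivalent to $f$, and $\theta(g)=\theta$.
\end{lemma}
\begin{proof}
Put $\varrho=|\nabla f|^2$ and $a=(g-f)/\varrho^2$, with $a(0)=0$. The function $a$ is semialgebraic and $C^1$, and $da(0)=0$. It is arc-analytic, being a bounded quotient of analytic functions along each non-zero arc.

Write $f(x+s\nabla f)=f+s\varrho+s^2B(x,s)$ with $B$ Nash. By the implicit function theorem, the equation $\sigma+\sigma^2B(x,\varrho\sigma)=a$ has a solution $\sigma$ which is a Nash function of $(x,a)$ and vanishes for $a=0$. Then $h(x)=x+\varrho\sigma\nabla f$ is semialgebraic, arc-analytic and $C^1$. It satisfies $dh(0)=\mathrm{id}$ and $f\circ h=g$. Finally $|\nabla g-\nabla f|=o(|\nabla f|)$.
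\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} from Theorems \ref{thm:three} and \ref{thm:four}]
The implication (2)$\Rightarrow$(3) follows from Lemma \ref{lem:det} and Theorem \ref{thm:nomoduli}.

Assume (1). If $d\le3$, we add $3-d$ squares of new variables and apply Theorems \ref{thm:zeta} and \ref{thm:three}. If $d>3$, then $f=g\oplus Q$ in suitable Nash coordinates. Here $g$ has three variables, $\theta(g)=\theta(f)$, and $Q$ is one of finitely many non-degenerate quadratic forms.

For $xy$, the $n$-th coefficient of the zeta function is $(n-1)(\LL-1)\LL^{-n}$. The set $\{\ord xy>n\}$ has normalized class $(n-1)(\LL-1)\LL^{-n}+\LL^{1-n}$. Hence $\tilde Z_{xy}=-\sum\LL^{1-n}T^n$, and adding $xy$ loses no information. As $Q\oplus(-Q)$ is a sum of such forms, $Z_f$ and $Q$ determine $Z_g$. Now Theorem \ref{thm:three} gives (2).

If $r\ge4$, consider $f_k-\sum_{i=5}^rx_i^4-\sum_{i=r+1}^dx_i^2$ for $k\ge k_0$. These germs have isolated singularities of corank $r$, and they have the same zeta function by Theorem \ref{thm:zeta}. Lemma \ref{lem:distinct} below shows that they have infinitely many types. So (3) implies (1).
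\end{proof}

\subsection{A functional equation}
We keep Notation \ref{not:res}. Put
$$P(z)=\sum_I\beta(E_I^\circ(R))\prod_{i\in I}z_i,\qquad\xi_i=\frac{u-1}{u^{\nu_i}T^{-N_i}-1},$$
with $I$ as in \eqref{eq:DL}. Thus $Z_F^\beta=P(\xi)$. Let $\Lambda_F\in\mathbb Q(u,T)$ be the value of $P$ at $z_i=1-u$ for $i$ vertical and $z_i=\xi_i$ for $i$ horizontal.

\begin{prop}\label{prop:dual}
We have $Z_F^\beta(u,T)-u^dZ_F^\beta(u^{-1},T^{-1})=\Lambda_F$. In particular $Z_F^\beta$ determines $\Lambda_F$.
\end{prop}
\begin{proof}
Let $Q(z)=\sum_I\beta(E_I(R))\prod_{i\in I}(z_i-1)$. Write $Q_a$ for the result of setting all vertical variables equal to $a$. Inclusion--exclusion gives $P=Q-Q_0$.

The substitution $(u,T)\mapsto(u^{-1},T^{-1})$ multiplies $\xi_i-1$ by $u^{-1}$. It multiplies $\beta(E_I(R))$ by $u^{|I|-d}$, by Poincar\'e duality on the smooth projective variety $E_I$. It therefore sends $Q(\xi)$ to $u^{-d}Q(\xi)$, and $Q_0(\xi)$ to $u^{-d}Q_{1-u}(\xi)$. The left-hand side of the statement is thus $Q_{1-u}(\xi)-Q_0(\xi)=\Lambda_F$.
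\end{proof}

Let $f$ be a Nash germ with an isolated singularity. A real horizontal divisor contains an arc whose image is non-zero, so it cannot lie over the singular locus. The real horizontal divisors are therefore disjoint and have $\nu_i=N_i=1$. Hence, for every real $u>1$,
\begin{equation}\label{eq:iso}
\text{$\Lambda_f$ has no pole in $T$, except possibly a simple pole at $T=u$.}
\end{equation}

From here until the end of \S\ref{sub:est} we take $d=3$.

\begin{lemma}\label{lem:poles}
Assume that $\Lambda_F$ satisfies \eqref{eq:iso}. Then the minimum of $\nu_i/N_i$ over the real horizontal divisors is not attained by an exceptional divisor.
\end{lemma}
\begin{proof}
Write $\Lambda_F=(1-u)\sum_H\ell_H\prod_{i\in H}\xi_i$, where $H$ runs over the sets of at most two real horizontal indices. If $|H|=2$, then $\ell_H$ is the number of $R$-points of $E_H\cap\pi^{-1}(0)$.

Let $E_i$ be real, horizontal and exceptional. It is a regular proper model of a projective line over a discrete valuation ring. So $E_i\cap\pi^{-1}(0)$ is geometrically a tree of smooth rational curves, and its real points form a non-empty forest of circles. We have
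$$\ell_{\{i\}}=\sum_{j\text{ vertical}}\beta(E^\circ_{\{i,j\}}(R))+(1-u)\cdot\#\{\text{real nodes}\}.$$
The coefficient of $u$ is the number of circles minus the number of real nodes. It is positive.

Let $\alpha$ be the minimum, and fix a large real $u$. Suppose that two divisors of ratio $\alpha$ meet at an $R$-point. All such pairs contribute with the same sign to a double pole at $T=u^\alpha$, which contradicts \eqref{eq:iso}. So there is no such pair.

Suppose now that some exceptional divisor has ratio $\alpha$. Let $N\ge2$ be the largest multiplicity of such a divisor. Since these divisors have $\nu_i\ge2$, we have $N>1/\alpha$, whereas a non-exceptional divisor of ratio $\alpha$ has multiplicity $1/\alpha$. Let $T_0=u^\alpha e^{2\pi\sqrt{-1}/N}$. The only $\xi_i$ with a pole at $T_0$ come from exceptional divisors of ratio $\alpha$ and multiplicity $N$, and these $\xi_i$ are all equal. The coefficient of each of them at $T_0$ is
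$$\ell_{\{i\}}+\sum_l\ell_{\{i,l\}}\,\xi_l(T_0).$$
Only indices $l$ of ratio $>\alpha$ occur, so $\xi_l(T_0)=o(u)$ as $u\to\infty$. Each coefficient is thus equivalent to a positive multiple of $u$. Hence $T_0$ is a pole, which again contradicts \eqref{eq:iso}.
\end{proof}

\begin{notation}
Under this assumption the minimum is $\alpha=1/m$, where $m$ is the multiplicity of a real non-exceptional divisor. If there is no real horizontal divisor, we put $m=\alpha=1$. For any series $G$, let $J(G)$ be the ideal generated by its derivatives of orders $0,\ldots,m$. A prime $\pp$ contains $J(G)$ if and only if $G$ has order $>m$ in the local ring at $\pp$.
\end{notation}

\begin{lemma}\label{lem:klt}
Assume that $\Lambda_F$ satisfies \eqref{eq:iso}.
\begin{enumerate}[nosep,label=(\roman*)]
\item If $m=1$, then $J(F)$ lies in no real prime other than $\mm$.
\item There is a rational $\eta\in(0,1]$ such that, for $0<\delta<\alpha$, the ideal $\JJ(F^{\alpha-\delta}J(F)^\eta)$ lies in no real prime other than $\mm$.
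\end{enumerate}
\end{lemma}
\begin{proof}
We first check that a divisor $E_i$ through a real point $y\in Y$ is real. Order the residue field of $y$. The convex hull of $R$ in it is a valuation ring with real residue field. It dominates the image of $R[[x]]$, because $\varepsilon\pm a$ is a square for $a\in\mm$ and $\varepsilon>0$ in $R$. Its centre is a real point of $E_i\cap\pi^{-1}(0)$, and the closure of this point has an $R$-point by the Artin--Lang theorem. In particular $F$ has order at most $m$ at each real prime of height one.

Let $\pp$ be a real prime of height two. Let $E$ be a divisor with centre $\pp$ on some birational model, with log discrepancy $\nu(E)$ and with $N(E)=\ord_EF$. We claim that
\begin{equation}\label{eq:plt}
\nu(E)>\alpha N(E).
\end{equation}

Assume first that the function field of $E$ is real. If $E$ is one of the $E_i$, we apply Lemma \ref{lem:poles}. Otherwise
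$$\nu(E)-\alpha N(E)=A+\sum_i\ord_E(E_i)\,(\nu_i-\alpha N_i),$$
where $A\ge0$ is the log discrepancy of $E$ for $(Y,\sum E_i)$. The $E_i$ through the centre of $E$ are real and horizontal. If one of them is exceptional, then the sum is positive. If not, there is at most one of them, and $A>0$. This proves \eqref{eq:plt} in this case. Applied to the blow-up of $\pp$, it shows that $F$ has order $<2m$ at $\pp$. This gives (i).

In general $E$ is obtained by successive point blow-ups over the two-dimensional local ring at $\pp$. If all the centres are rational over its residue field, then the function field of $E$ is real. Otherwise let $y$ be the first non-rational centre. It lies on exactly one exceptional curve $E'$, and $E'$ satisfies \eqref{eq:plt}. Let $\Gamma$ be the strict transform of $\operatorname{div}F$. Since $\Gamma\cdot E'<2m$ and $y$ has degree at least $2$, the local intersection number at $y$ is $<m$. By inversion of adjunction on a surface, $E'+\alpha\Gamma$ is purely log terminal at $y$. The coefficient of $E'$ in the log pull-back of $\alpha\operatorname{div}F$ is $<1$, so \eqref{eq:plt} follows.

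By \eqref{eq:plt}, no component of multiplicity $>m$ passes through $\pp$. The real primes $\pp\neq\mm$ which contain $J(F)$ are therefore minimal over it, and there are finitely many of them. Take a log resolution of $F\cdot J(F)$ at each one. Choose $\eta$ such that $\nu(E)>\alpha N(E)+\eta\ord_EJ(F)$ for its exceptional divisors. Then $F^{\alpha-\delta}J(F)^\eta$ is Kawamata log terminal at every real prime other than $\mm$. This is (ii).
\end{proof}

\subsection{Essence of the proof in three variables}
Suppose that Theorem \ref{thm:three} fails. By Lemma \ref{lem:det} there are polynomials $g_k$ with isolated singularities, with the same series $Z^\beta$, and with $\theta(g_k)\to\infty$. Fix a non-principal ultrafilter, to which the words \emph{almost all $k$} refer. Let $R$ be the corresponding ultrapower of $\R$. The coefficients of the $g_k$ define a series $F\in R[[x]]$.

By \L o\'s's theorem, a first-order property of a finite jet of $F$ holds for almost all $g_k$. A variety over $R$, or a resolution of a polynomial ideal, is given by finitely many equations. It thus comes from objects of the same kind over $\R$, with the same numerical data and the same Betti numbers for almost all $k$. It follows that $Z_F^\beta=Z^\beta_{g_k}$. In particular $F\neq0$, and $\Lambda_F$ satisfies \eqref{eq:iso} by Proposition \ref{prop:dual}.

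If $m=1$, Lemmas \ref{lem:klt} and \ref{lem:null} give a relation $|x|^{2c}+\sum s_i^2\in(F,\nabla F)$. Modulo $\mm^{2c+1}$ it passes to almost all $g_k$. Since $|g_k|=O(|\nabla g_k|)$ near $0$, we get $\theta(g_k)\le2c$, which is absurd. Hence $m\ge2$.

\begin{notation}
Let $g$ stand for one of the $g_k$. Put $C_n=\{\gamma:\ord g(\gamma)\ge n\}$ and
$$\Delta_{n,j}(g)=\mu\big(C_n\cap\{\ord\gamma=j\}\big)-u\,\mu\big(C_{n+m}\cap\{\ord\gamma=j\}\big).$$
Fix a finite ordered set of non-zero vectors $e\in\mathbb Q^3$ such that, for each $l\le m$, the $\partial_e^l$ span the derivatives of order $l$. Let $\gamma\neq0$ be an arc for which $L=\ord J(g)(\gamma)$ is finite. Its \emph{type} is $(j,L,e)$, where $j=\ord\gamma$ and $e$ is the first vector with $\min_{l\le m}\ord\partial_e^lg(\gamma)=L$. The type only depends on $\gamma$ modulo $t^\rho$, where $\rho=\max(j,L)+1$.

For $r\ge\rho$ we call $\gamma+t^r\OO e$ a \emph{segment of depth $r$}. Its \emph{level} is the least order of $g$ on it. By Taylor's formula the level is
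\begin{equation}\label{eq:level}
\lambda_r(\gamma)=\min_{0\le l\le m}\big(\ord\partial_e^lg(\gamma)+lr\big),
\end{equation}
the terms with $l>m$ being larger than $L+mr$. Thus $\lambda_{r+1}\le\lambda_r+m$. A segment of depth $r$ and level $\lambda$ is \emph{stable} if it contains a segment of depth $r+1$ and level $\lambda+m$. We use the same definitions for $F$.
\end{notation}

\begin{lemma}\label{lem:seg}
Fix a type and an integer $n\ge(m+1)\rho$. The arcs of this type in $C_n$ form a disjoint union of maximal segments $\sigma$, whose levels lie in $[n,n+m-1]$. Moreover:
\begin{enumerate}[nosep,label=(\roman*)]
\item $\sigma\cap C_{n+m}$ has codimension at least $1$ in $\sigma$;
\item if $\sigma$ is stable of depth $r$, then $\sigma\cap C_{n+m}$ is a single segment of depth $r+1$;
\item if $\sigma$ is unstable of level $n$, then $\sigma\cap C_{n+m}$ has codimension at least $2$ in $\sigma$.
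\end{enumerate}
\end{lemma}
\begin{proof}
We have $\lambda_\rho\le L+m\rho<n$. So the least $r$ with $\lambda_r(\gamma)\ge n$ exceeds $\rho$, and $\lambda=\lambda_r(\gamma)$ is less than $n+m$. The reduction of $t^{-\lambda}g(\gamma+t^rse)$ modulo $t$ is a non-zero polynomial in $s(0)$. It vanishes on $\sigma\cap C_{n+m}$, which gives (i).

If $\sigma$ is stable, choose $\gamma$ in the subsegment of level $\lambda+m$. By \eqref{eq:level} the polynomial is then a multiple of $s(0)^m$, which gives (ii).

In case (iii), each of the finitely many subsegments given by the roots has level $<n+m$. It therefore meets $C_{n+m}$ in a proper Zariski-closed subset.
\end{proof}

We shall choose integers $M_0\ge1$ and $M\ge(m+1)(M_0+1)$. Call an arc of order $j$ \emph{good} if $\ord J(g)(\gamma)\le M_0j$, and \emph{bad} otherwise. Lemma \ref{lem:seg} applies to the good arcs of order $j\le n/M$. Among these arcs, let $D_n$ be the union of the maximal segments of $C_n$ which are unstable and of level exactly $n$.

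The following three estimates are proved in \S\ref{sub:est}. Their constants only depend on $F$.

\begin{lemma}\label{lem:A}
There are $\varepsilon,c_1>0$ such that $\deg\Delta_{n,j}(F)\le-(\alpha+\varepsilon)n+c_1j$ for all $n,j\ge1$.
\end{lemma}

\begin{lemma}\label{lem:B}
There is $c_2>0$ such that the following holds for almost all $k$. For all $M_0,j\ge1$ and $n\ge M_0j$, the bad arcs of order $j$ in $C_n$ have codimension at least $\alpha n+(\eta M_0/2-c_2)j-1$.
\end{lemma}

\begin{lemma}\label{lem:C}
There is an integer $C>0$ such that the following holds. If $M_0\ge C$ and $M\ge(m+1)(M_0+1)$, then for almost all $k$ there is $n$ with $\codim D_n\le\alpha n+C$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Choose $M_0\ge C$ with $\eta M_0/2>c_2+C+1$. Then choose $M\ge(m+1)(M_0+1)$ with $\varepsilon M>c_1+C$.

For $j>n/M$, the term $\Delta_{n,j}(F)$ is determined by the series \eqref{eq:DL} of the ideal $(F)+\mm^{M+m}$. This ideal is generated by polynomials, so a single resolution of finite type computes all these terms. They thus agree with those of $g_k$ for almost all $k$. Fix such a $k$ for which Lemmas \ref{lem:B} and \ref{lem:C} also hold, and put $g=g_k$.

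The sum $\sum_j\Delta_{n,j}$ converges in $\mathbb Z((u^{-1}))$ and is determined by $Z^\beta$. Lemma \ref{lem:A} therefore gives
\begin{equation}\label{eq:small}
\deg\sum_{j\le n/M}\Delta_{n,j}(g)=\deg\sum_{j\le n/M}\Delta_{n,j}(F)<-(\alpha n+C).
\end{equation}

We split the first sum into three parts. By Lemma \ref{lem:B}, applied to $n$ and to $n+m$, the contribution of the bad arcs has degree $<-(\alpha n+C)$.

The good stable segments contribute $0$. Indeed, fix their type and their depth $r$. By Lemma \ref{lem:seg}(ii), their union meets $C_{n+m}$ in the constructible set
$$W=\{\lambda_{r-1}<n\le\lambda_r,\ \lambda_{r+1}=\lambda_r+m\}.$$
This union is the image of $W\times\R$ under the injective map $(\gamma,s)\mapsto\gamma+st^re$. It is thus an $\AS$-cylinder of measure $u\,\mu(W)$.

Let $A_\lambda$ be the union of the good unstable maximal segments of $C_n$ which have level $\lambda$ and order $j\le n/M$. Then $A_n=D_n$ and $A_\lambda\subset D_\lambda$. From \eqref{eq:small} we now get
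\begin{equation}\label{eq:cancel}
\deg\sum_{\lambda=n}^{n+m-1}\big(\mu(A_\lambda)-u\,\mu(A_\lambda\cap C_{n+m})\big)<-(\alpha n+C).
\end{equation}
By Lemma \ref{lem:seg}(iii), the term $\lambda=n$ has degree exactly $-\codim D_n$. By Lemma \ref{lem:seg}(i), each other term has degree at most $-\codim D_\lambda$.

Suppose that $\codim D_n\le\alpha n+C$. Then \eqref{eq:cancel} forces a cancellation, so $\codim D_{n'}\le\codim D_n$ for some $n'>n$. The integer $n'$ satisfies the same hypothesis. Starting from Lemma \ref{lem:C}, we obtain arbitrarily large $n$ for which $\codim D_n$ stays bounded. But $D_n\subset C_n$, and $\codim C_n\to\infty$ because $g\neq0$. This is a contradiction.
\end{proof}

\subsection{Some codimension estimates}\label{sub:est}
\begin{proof}[Proof of Lemma \ref{lem:A}]
By Lemma \ref{lem:poles}, each non-zero term on the right of \eqref{eq:DL} involves at most one horizontal divisor of ratio $\alpha$. That divisor contributes the denominator $1-u^{-1}T^m$. For suitable $\varepsilon$ and $c_1$, all the other real divisors satisfy $\nu_i\ge(\alpha+\varepsilon)N_i-c_1b_i$.

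Multiply \eqref{eq:DL} by $1-u^{-1}T^m$ and expand it. Every term is divisible by $S$. So, after enlarging $c_1$, each monomial $u^{-a}T^nS^j$ of the result satisfies $a\ge(\alpha+\varepsilon)n-c_1j$. Finally $-u^{-1}\Delta_{n,j}(F)$ is the sum of the coefficients of $T^{n'}S^j$ for $n'\ge n+m$, and $\alpha m=1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:B}]
Put $\delta=\eta/(8m+10)$. By Lemmas \ref{lem:klt} and \ref{lem:null}, the ideal $\JJ(F^{\alpha-\delta}J(F)^\eta)$ contains an element $|x|^{2c}+\sum s_i^2$. Choose an integer $s$ with $s\delta\ge2c+3$. This element lies in the larger ideal
$$\JJ\big(((F)+\mm^s)^{\alpha-\delta}(J(F)+\mm^s)^\eta\big).$$
The latter contains a power of $\mm$ and only depends on a finite jet of $F$. We may therefore truncate the $s_i$ and pass to $g=g_k$, for almost all $k$.

Apply \eqref{eq:sum} to both sums of ideals. The terms in which $\mm^s$ has total exponent $>\delta$ lie in $\JJ(\mm^{s\delta})\subset\mm^{2c+1}$. We obtain a polynomial
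$$\psi\in\JJ\big(g^{\alpha-2\delta}J(g)^{\eta-\delta}\big)$$
which is congruent modulo $\mm^{2c+1}$ to $|x|^{2c}$ plus a sum of squares of real polynomials. Thus $\ord\psi(\gamma)\le2cj$ for each real arc of order $j$.

On a complex log resolution of $g\psi J(g)$, each divisor $E$ satisfies
$$\nu(E)>(\alpha-2\delta)\ord_Eg+(\eta-\delta)\ord_EJ(g)-\ord_E\psi.$$
The complex arcs whose lifts have contact orders $(n_E)$ have codimension $\sum n_E\nu(E)$ among all arcs \cite[Theorem A]{ELM04}. Arcs through $0$ have codimension $3$, and real dimension is at most complex dimension. With $c_2=2c+3$, we get
\begin{equation}\label{eq:mult}
\codim\big(C_n\cap\{\ord\gamma=j,\ \ord J(g)\ge L\}\big)\ge(\alpha-2\delta)n+(\eta-\delta)L-c_2j.
\end{equation}

For the arcs with $\ord J(g)\ge n$, the lemma follows from \eqref{eq:mult} with $L=n$.

The other bad arcs have finitely many types $(j,L,e)$, with $L>M_0j$. Fix one of them and put $n_1=(m+1)(L+1)$. If $n\le n_1$, we use \eqref{eq:mult}. If $n>n_1$, we use \eqref{eq:mult} for $n_1$ and then apply Lemma \ref{lem:seg}(i) a further $\lfloor(n-n_1)/m\rfloor$ times. In both cases the codimension is at least
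$$\alpha n-2\delta n_1+(\eta-\delta)L-c_2j-1\ \ge\ \alpha n+\eta L/2-c_2j-1,$$
as required.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:C}]
Write $F=h^mF_1$, where the prime $h$ defines a real divisor of multiplicity $m$. The ideals $\mm$ and $J(F)$ do not vanish identically on this divisor. A general arc in it through an $R$-point therefore gives an arc $\gamma_0$ with $h(\gamma_0)=0$ which has a type $(j,L,e)$. Let $\rho=\max(j,L)+1$, $\rho_0=\rho+L$ and $C=2\rho_0$.

Along $\gamma_0$ we have $\partial_e^lF=0$ for $l<m$, while $\partial_e^mF=m!\,(\partial_eh)^mF_1$ has order $L$. By Hensel's lemma, for each $\gamma\in\gamma_0+t^{\rho_0}\OO^3$ the segment $\gamma+t^\rho\OO e$ contains a zero of $h$.

Fix a large integer $M'$. For almost all $k$, we obtain a real ball $B=\gamma_k+t^{\rho_0}\OO^3$ with the following properties for $g=g_k$. Its arcs have type $(j,L,e)$, so they are good, and $\ord\partial_e^mg=L$ on them. For each $\gamma\in B$, the segment $\gamma+t^\rho\OO e$ contains an arc on which $\ord\partial_e^lg\ge M'$ for all $l<m$.

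On this segment $\partial_e^{m-1}g$ has a unique zero $\gamma^*$, and
\begin{equation}\label{eq:hensel}
\ord\partial_e^{m-1}g(\gamma')=L+\ord(\gamma'-\gamma^*)
\end{equation}
for each arc $\gamma'$ of the segment. The coefficients of $\gamma^*$ are polynomials in those of $\gamma$, because $\ac\partial_e^mg$ is constant on $B$.

Let $r(\gamma)$ be the supremum of the integers $r$ such that
$$\ord\partial_e^lg(\gamma^*)\ge L+(m-l)r\qquad\text{for all }l<m.$$
Let $r_0$ be the least value of $r(\gamma)$ on $B$. By \eqref{eq:hensel}, the left-hand sides are at least $M'-L$. We may thus take $M'$ so large that $r_0>\max(\rho,Mj)$.

The number $r_0$ is finite. Otherwise $g(\gamma^*)=\partial_eg(\gamma^*)=0$ for all $\gamma\in B$, since $m\ge2$. Differentiating the first identity with respect to $\gamma$ gives $\nabla g(\gamma^*)=0$. This is impossible, as $g$ has an isolated singularity.

The condition $r(\gamma)=r_0$ now defines a non-empty Zariski-open subset of $B$. For such $\gamma$, the segment $\gamma^*+t^{r_0}\OO e$ has level $n=L+mr_0$. It is maximal in $C_n$, because the segment of depth $r_0-1$ containing it has level $n-m$. It is unstable: by \eqref{eq:level} and \eqref{eq:hensel}, a subsegment of depth $r_0+1$ and level $n+m$ would contain $\gamma^*$, and then $r(\gamma)>r_0$.

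These segments therefore lie in $D_n$. In linear coordinates with $e$ as last axis, their union is seen to have codimension $2(\rho_0-1)+(r_0-1)$. This is at most $\alpha n+C$.
\end{proof}

\subsection{The four variable family}
We turn to Theorem \ref{thm:four}. On $w=0$, the initial form of $f_\infty$ is $(x^2+y^2)^5+cv^{10}$, which is positive definite. So, for $k>5$, the zero sets of $f_\infty$ and $f_k$ lie near $0$ in a cone around the $w$-axis. In the chart $(x,y,v)=w\cdot(X,Y,V)$ we have
$$f_\infty=w^{10}\Phi,\qquad\Phi=PH^2+wQV^2+cV^{10},\qquad H=PQ-w,$$
where now $P=(X-1)^2+Y^2-2$ and $Q=(X+1)^2+Y^2-2$. The circles $P=0$ and $Q=0$ cross transversally at the two nodes $(0,\pm1)$. Write $\nabla'$ for the gradient in $(X,Y,V)$.

\begin{lemma}\label{lem:crit}
The germ $f_k$ has an isolated singularity for large $k$. For all but finitely many $c>0$, there are $c'>0$ and an integer $b\ge1$ such that
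\begin{equation}\label{eq:loj}
|\Phi|+|\nabla'\Phi|\ge c'\,|w|^b(|H|+|V|)^b
\end{equation}
near the compact set $\{w=\Phi=0\}$.
\end{lemma}
\begin{proof}
For each $w$, the function $\Phi(\cdot,w)$ has finitely many critical values, and they depend semialgebraically on $w$. For small $w\neq0$, the non-zero ones are thus bounded below in absolute value by a power of $|w|$. For large $k$, none of them is equal to $-w^{2k-10}$. Since the critical points of $f_k$ near $0$ lie on $f_k=0$, the first claim follows.

On $V=0$, the equations $\Phi=\nabla'\Phi=0$ imply $H=0$. On $V\neq0$, consider the map
$$(X,Y,V,w)\mapsto\big(w,\ -(PH^2+wQV^2)/V^{10}\big).$$
Its critical values form a semialgebraic set of dimension at most one. Hence, for all but finitely many $c$, the point $(w,c)$ is a regular value for all small $w\neq0$. The left-hand side of \eqref{eq:loj} then vanishes only where the right-hand side does. We conclude by \L ojasiewicz's inequality.
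\end{proof}

The invariant used in the next lemma is the least Fukui invariant \cite{Fuk97}, taken on each connected component of $\{f\neq0\}$.

\begin{lemma}\label{lem:distinct}
Let $G$ be a sum, possibly empty, of even powers of new variables. Each arc-analytic type contains only finitely many of the germs $f_k-G$.
\end{lemma}
\begin{proof}
For a connected component $\Omega$ of the germ $\{f\neq0\}$, take the least order of $f$ along the analytic arcs through $0$ which lie in $\Omega$ for small $t>0$. Let $\kappa(f)$ be the largest of these numbers. It is finite by the curve selection lemma, and it is an arc-analytic invariant.

For small $w>0$, consider the compact set
$$U_w=\{P<0,\ Q<0,\ |H|\le w/2,\ |V|\le w\}.$$
On it we have $PQ\ge w/2$ and $P,Q\ge-2$, so $P,Q\le-w/4$. Hence
$$\Phi\le-\tfrac14wH^2-\tfrac18w^2V^2\le0\qquad\text{on }U_w.$$
For $k\ge8$, it follows that $f_k<0$ on the boundary of $U_w$. On the non-empty curve $U_w\cap\{H=V=0\}$ we have $f_k=w^{2k}>0$. So $\{f_k>0\}$ has a component on which $f_k\le w^{2k}$. Above it lies a component of $\{f_k-G>0\}$ with the same bound. Thus $\kappa(f_k-G)\ge2k$.
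\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}]
Only (ii) remains. Put $B=4b+4$ and assume that $2k-10>B$. Along an arc with $\ord w>\ord(x,y,v)$, the germs $f_k$ and $f_\infty$ have the same leading term. So we fix $j=\ord w$ and work in the chart, with $(X,Y,V)\in\OO^3$ and $\OO=\R[[t]]$. The leading terms still agree outside the set $\mathcal D=\{\ord\Phi>Bj\}$.

For an invariant cylinder $A$ with a homogeneous function to $\R^*$, write $\langle A\rangle\in\M$ for its class. We normalize it so that a coordinate ranging over $t^s\OO$ counts for $\LL^{1-s}$. We use two changes of coordinates, both given by equivariant $\AS$-bijections on jets.
\begin{enumerate}[nosep,label=(\alph*)]
\item Writing $\xi=t^s\xi'$ brings out a factor $\LL^{-s}$.
\item If $\partial\varphi/\partial\xi$ is a unit along the arcs, then the coefficients of $\xi$ of positive index may be replaced by those of $\varphi$. This substitution is triangular and brings out no factor.
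\end{enumerate}
In particular, passing to the chart brings out the same factor $\LL^{-3j}$ for $f_k$ and for $f_\infty$.

Consider the map
$$\Psi=(w,\Phi):\mathcal D\longrightarrow\mathcal B=\{(w,\varphi):\ord w=j,\ \ord\varphi>Bj\}$$
and the automorphism $\tau(w,\varphi)=(w,\varphi+w^{2k-10})$ of $\mathcal B$. For a given $n$, let $\Sigma\subset\mathcal B$ be the set where $\ord(w^{10}\varphi)=n$, with its leading coefficient map. We have to prove that
\begin{equation}\label{eq:goal}
\langle\Psi^{-1}(\Sigma)\rangle=\langle\Psi^{-1}(\tau^{-1}\Sigma)\rangle.
\end{equation}
We do so separately on the tube $\mathcal T=\mathcal D\cap\{\ord H>j,\ \ord V>j\}$ and on its complement.

\medskip\noindent\emph{Outside the tube.}
By \eqref{eq:loj}, the order $e$ of $\nabla'\Phi$ is at most $2bj$. Split the arcs according to $e$ and to the first variable $\xi\in\{X,Y,V\}$ with $\ord\partial_\xi\Phi=e$. These data, and the condition of lying outside the tube, only depend on the arc modulo $t^\rho$, where $\rho=2bj+1$.

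Write $\xi=\xi^0+t^\rho\xi'$ with $\deg\xi^0<\rho$. By Taylor's formula, $\xi'\mapsto\Phi$ is a triangular bijection from $\OO$ onto a coset of $t^{\rho+e}\OO$, and $\rho+e\le Bj$. Each piece is thus the product of a cylinder in the remaining coordinates with $\{\Phi\in t^{Bj+1}\OO\}$. So $\tau$ lifts to an equivariant automorphism of the piece, which gives \eqref{eq:goal} there.

\medskip\noindent\emph{Inside the tube.}
We claim that, for $\Sigma'=\Sigma$ and for $\Sigma'=\tau^{-1}\Sigma$,
\begin{equation}\label{eq:uniform}
\langle\mathcal T\cap\Psi^{-1}(\Sigma')\rangle=j\,(\LL^2-1)\,\LL^j\,\langle\Sigma'\rangle.
\end{equation}
This is enough, since $\langle\tau^{-1}\Sigma\rangle=\langle\Sigma\rangle$.

On $\mathcal T$, the series $PQ=w+H$ has the same leading term as $w$. Put $i=\ord P\in[0,j]$, $a=\ac P$ and $\bar w=\ac w$. If $0<i<j$, the arc is centred at one of the two nodes. If $i=0$ or $i=j$, it is centred on one of the circles, away from the nodes. This divides $\mathcal T$ into $2j$ pieces, and $i$ is even on exactly $j$ of them.

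Each piece has coordinates $(w,\vartheta,\chi,H,V)$, with $\vartheta\in\R^*$ and $\chi\in t\OO$, and passing to them brings out no factor. Indeed:
\begin{itemize}[nosep]
\item At a node, replace $(X,Y)$ by $(P,Q)$. Write $P=t^i(\vartheta+\chi)$ and replace $t^{i-j}Q$ by $t^{-j}H$. Here $a=\vartheta$.
\item On a circle, let $\vartheta$ be a rational parameter of the centre, equal to $0$ and $\infty$ at the nodes. Piecewise, replace one of $X,Y$ by $H$, and let $\chi$ be the non-constant part of the other one. The equation of the other circle restricts to $c_0\vartheta/|\vartheta-\vartheta_0|^2$, with $c_0\in\R^*$ and $\vartheta_0\in\mathbb C\setminus\R$. Thus $a=c_0\vartheta/|\vartheta-\vartheta_0|^2$ if $i=0$, and $a=\bar w|\vartheta-\vartheta_0|^2/(c_0\vartheta)$ if $i=j$.
\end{itemize}

The series $P$ and $wQ$ have orders $i$ and $2j-i$. Their leading coefficients $a$ and $\bar w^2/a$ have the same sign. The term $cV^{10}$ has higher order than $wQV^2$. Hence
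$$\ord\Phi=\min(i+2\ord H,\ 2j-i+2\ord V)\equiv i\pmod2.$$
The set $\Sigma'$ is a finite disjoint union of cylinders of two kinds. On those of the first kind, $\ord\varphi$ is a constant $s>Bj$. Those of the second kind have the form $W\times t^s\OO$, with $s>Bj$ and with a function which depends on $w$ only. We check \eqref{eq:uniform} for each kind.

\smallskip
Let $\Sigma'$ be of the first kind. Only the $j$ pieces with $i\equiv s\pmod2$ contribute. On each of them write $H=t^{(s-i)/2}H'$ and $V=t^{(s+i)/2-j}V'$. The conditions $\ord H>j$ and $\ord V>j$ are then automatic. Put
$$\zeta=aH'(0)+\sqrt{-1}\,\bar wV'(0)\in\mathbb C^*,\qquad\text{so that}\quad a\cdot\ac\Phi=|\zeta|^2.$$
Let $\zeta'$ be $\zeta$ at a node, $(\vartheta-\vartheta_0)\zeta$ if $i=0$, and $\zeta/(\vartheta-\vartheta_0)$ if $i=j$. The last equation becomes, respectively,
$$\vartheta\ac\Phi=|\zeta'|^2,\qquad c_0\vartheta\ac\Phi=|\zeta'|^2,\qquad\bar w\ac\Phi=c_0\vartheta|\zeta'|^2.$$
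In each case it determines $\vartheta$. So $(\vartheta,H'(0),V'(0))$ may be replaced by $(\ac\Phi,\zeta')$, and $\R^*$ acts on $\zeta'$ with weight $(s+i)/2$. By (b), applied to whichever of $H',V'$ is a unit, the other coefficients of $t^{-s}\Phi$ become coordinates too. The piece therefore contributes
$$(\LL^2-1)\,\LL^{-(s-i)/2}\,\LL^{-(s+i)/2+j}\,\LL^s\,\langle\Sigma'\rangle=(\LL^2-1)\,\LL^j\,\langle\Sigma'\rangle.$$
Summing over the $j$ pieces gives \eqref{eq:uniform}.

\smallskip
Let $\Sigma'=W\times t^s\OO$. On a piece with $i\equiv s\pmod2$, the conditions are $\ord H\ge(s-i)/2$ and $\ord V\ge(s+i)/2-j$. Its class is $(\LL-1)\LL^{j+2-s}\langle W\rangle$. On the other pieces, $s$ must be replaced by $s+1$. The total is
$$j\,(\LL-1)(\LL+1)\,\LL^{j+1-s}\langle W\rangle=j\,(\LL^2-1)\,\LL^j\,\langle\Sigma'\rangle.$$
This proves \eqref{eq:uniform} and completes the proof.
\end{proof}

\begin{thebibliography}{99}
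\bibitem{Bit05} F. Bittner, \emph{On motivic zeta functions and the motivic nearby fiber}, Math. Z. 249 (2005).
\bibitem{BCR} J. Bochnak, M. Coste, M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.
\bibitem{Cam17} J.-B. Campesato, \emph{On a motivic invariant of the arc-analytic equivalence}, Ann. Inst. Fourier 67 (2017).
\bibitem{CamS} J.-B. Campesato, \emph{From the blow-analytic equivalence to the arc-analytic equivalence: a survey}, Saitama Math. J. 31 (2017).
\bibitem{CamW} J.-B. Campesato, \emph{On the arc-analytic type of some weighted homogeneous polynomials}, arXiv:1612.08269.
\bibitem{CamB} J.-B. Campesato, \emph{Complete classification of Brieskorn polynomials up to the arc-analytic equivalence}, arXiv:1708.04425.
\bibitem{dFEM11} T. de Fernex, L. Ein, M. Musta\c t\u a, \emph{Log canonical thresholds on varieties with bounded singularities}, in Classification of algebraic varieties, EMS, 2011.
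\bibitem{dFM09} T. de Fernex, M. Musta\c t\u a, \emph{Limits of log canonical thresholds}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009).
\bibitem{DL98} J. Denef, F. Loeser, \emph{Motivic Igusa zeta functions}, J. Algebraic Geom. 7 (1998).
\bibitem{DL02} J. Denef, F. Loeser, \emph{Lefschetz numbers of iterates of the monodromy and truncated arcs}, Topology 41 (2002).
\bibitem{DM91} J. Denef, D. Meuser, \emph{A functional equation of Igusa's local zeta function}, Amer. J. Math. 113 (1991).
\bibitem{ELM04} L. Ein, R. Lazarsfeld, M. Musta\c t\u a, \emph{Contact loci in arc spaces}, Compos. Math. 140 (2004).
\bibitem{Fic05} G. Fichou, \emph{Motivic invariants of arc-symmetric sets and blow-Nash equivalence}, Compos. Math. 141 (2005).
\bibitem{Fic08} G. Fichou, \emph{Blow-Nash types of simple singularities}, J. Math. Soc. Japan 60 (2008).
\bibitem{Fic17} G. Fichou, \emph{On relative Grothendieck rings and algebraically constructible functions}, arXiv:1703.09915.
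\bibitem{Fuk97} T. Fukui, \emph{Seeking invariants for blow-analytic equivalence}, Compos. Math. 105 (1997).
\bibitem{Jau1} T. Jaudon, \emph{Poles of real motivic zeta functions for curves}, arXiv:2601.02180.
\bibitem{Jau2} T. Jaudon, \emph{Real log canonical thresholds and real log canonical thresholds with signs}, arXiv:2611.17004.
\bibitem{JM08} S.-Y. Jow, E. Miller, \emph{Multiplier ideals of sums via cellular resolutions}, Math. Res. Lett. 15 (2008).
\bibitem{KP03} S. Koike, A. Parusi\'nski, \emph{Motivic-type invariants of blow-analytic equivalence}, Ann. Inst. Fourier 53 (2003).
\bibitem{KP10} S. Koike, A. Parusi\'nski, \emph{Blow-analytic equivalence of two variable real analytic function germs}, J. Algebraic Geom. 19 (2010).
\bibitem{Kuo85} T.-C. Kuo, \emph{On classification of real singularities}, Invent. Math. 82 (1985).
\bibitem{MP03} C. McCrory, A. Parusi\'nski, \emph{Virtual Betti numbers of real algebraic varieties}, C. R. Math. Acad. Sci. Paris 336 (2003).
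\bibitem{Nic09} J. Nicaise, \emph{A trace formula for rigid varieties, and motivic Weil generating series for formal schemes}, Math. Ann. 343 (2009).
\bibitem{PP17} A. Parusi\'nski, L. P\u aunescu, \emph{Arc-wise analytic stratification, Whitney fibering conjecture and Zariski equisingularity}, Adv. Math. 309 (2017).
\end{thebibliography}

\end{document}
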